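# A sharp Schur positivity theorem for the tanglegram product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gessel proved a product formula for all powers of $g_2=1-Z_R$, where $Z_R$ is the cycle index of binary trees. He later placed $g_2$ in a family $g_m$, $m\ge2$, whose integer powers give virtual characters of the symmetric groups. For every $m\ge 2$ we determine exactly the real numbers $\alpha$ for which $(g_m^{-\alpha}-1)/\alpha$ is Schur positive. In particular, for positive integers $j$, the series $1-g_m^j$ is Schur positive if and only if $j<m$. It follows that the Amdeberhan–Konvalinka analogues of the tanglegram numbers are dimensions of spaces of invariants. We also extend the product formula to every $m$, and we give product formulas for unrooted tanglegrams.

## 1. Introduction

We work in $\Lambda=\mathbb R[[p_1,p_2,\dots]]$, where the power sum $p_i$ has degree $i$. For $A\in\Lambda$, let $[A]_n$ be its component of degree $n$. The plethysm $p_d[A]$ is obtained by replacing each $p_i$ by $p_{di}$. We call $A$ *Schur positive* if its Schur coefficients are nonnegative, and *integral* if they are integers.

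A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ is *$b$-ary* if its parts are powers of $b$. As usual, $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$.

### Previous results

Let $r_\lambda$ be the number of leaf-labeled rooted binary trees fixed by a permutation of type $\lambda$, and let $Z_R=\sum r_\lambda p_\lambda/z_\lambda$. Billey, Konvalinka and Matsen [1] proved that
$$r_\lambda=\prod_{j=2}^{\ell}\bigl(2(\lambda_j+\dots+\lambda_\ell)-1\bigr)$$
for binary $\lambda$, and that $r_\lambda=0$ otherwise. The number of tanglegrams with $n$ leaves is $\sum_{\lambda\vdash n}r_\lambda^2/z_\lambda$. Fusy [2] gave a bijective proof of the product formula. Gessel [3, Theorem 6.1] extended it to every power $(1-Z_R)^{-\alpha}$.

Amdeberhan and Konvalinka conjectured that the tanglegram sum remains an integer when $2$ is replaced by any prime. Gessel [4] proved this as follows. For $m\ge2$, let $g=g_m$ be the series with constant term $1$ satisfying
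$$\frac1m\sum_{d\mid m}\mu(d)\,p_d[g]^{m/d}=-p_1, \tag{1}$$
where $\mu$ is the Möbius function. Then $g_2=1-Z_R$. Gessel showed that every $g_m$ is integral, and that $g_m^{-\alpha}$ has a product formula when $m$ is a prime power.

Integrality produces only *virtual* characters. As I recall, Gessel also conjectured the Schur positivity of $1-g_m$ and of related powers. To my knowledge, positivity was previously known only in cases that reduce to binary trees. My account of [4] is from memory, so I reprove everything that I use from it.

### New results

Put $F_\alpha=(g^{-\alpha}-1)/\alpha$ for real $\alpha\ne0$, and $F_0=-\log g$. Write
$$F_\alpha=\sum_{\lambda\ne\varnothing}\chi_\alpha(\lambda)\,\frac{p_\lambda}{z_\lambda}.$$

Let $q$ be the least prime factor of $m$. Let $\varepsilon$ be the unique positive solution of
$$\prod_{r=0}^{q-2}(\varepsilon+rm)=(q-2)!. \tag{2}$$
Thus $\varepsilon=1$ for even $m$, and $0<\varepsilon\le m^{2-q}$ for odd $m$.

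**Theorem 1.** *For every integer $m\ge2$ and every real $\alpha$, the series $F_\alpha$ is Schur positive if and only if $\alpha\ge\varepsilon-m$. If $\alpha>\varepsilon-m$, then every Schur function of positive degree has a positive coefficient in $F_\alpha$.*

For example, the threshold for $m=3$ is $(\sqrt{13}-9)/2$.

**Theorem 2.** *Let $m\ge2$. If some part of $\lambda$ has a prime factor not dividing $m$, then $\chi_\alpha(\lambda)=0$. If $\lambda_1$ divides a power of $m$ and $\lambda_\ell\mid\lambda_{\ell-1}\mid\dots\mid\lambda_1$, then*
$$\chi_\alpha(\lambda)=\prod_{j=2}^{\ell}\bigl(\alpha+m(\lambda_j+\dots+\lambda_\ell)\bigr). \tag{3}$$

For $m=2$ this is [3, Theorem 6.1], and for prime powers it is the formula of [4]. The new cases are the remaining values of $m$.

Together, the two theorems determine when products of this kind are characters of actual representations.

**Corollary 3.** *Let $m\ge 2$, and let $\alpha$ be a nonzero integer.*

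(a) *The function $|\alpha|\chi_\alpha$ is a character of $\mathfrak S_n$ for every $n\ge1$ if and only if $\alpha>-m$. In particular, $1-g_m^j$ is Schur positive for $1\le j\le m-1$ and for no larger integer $j$.*

(b) *Suppose $\gcd(\alpha,m)=1$, and let $b\ge2$ be an integer. Let $\xi(\lambda)$ be $|\alpha|$ times the product in (3) if $\lambda$ is $b$-ary, and $0$ otherwise. Then $\xi$ is a character of $\mathfrak S_n$ for every $n\ge1$ if and only if $b$ is prime, $m$ is a power of $b$, and $\alpha>-m$.*

In [3], unrooted tanglegrams are counted through a cycle index expressed plethystically in terms of $Z_R$. Theorem 8 below gives its coefficients in closed form.

The main work is the proof of Theorem 1. One cannot simply argue that the identity class outweighs all other classes. Indeed, for $\alpha>-m$, formula (3) shows that the ratio of the coefficient of $p_qp_1^{n-q}$ to that of $p_1^n$ tends to infinity. We instead rewrite (1) as a recursion for the extremal series $F_{\varepsilon-m}$, and show that the positive terms of the recursion absorb the signed ones.

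## 2. Basic identities and the product formula

**Existence and integrality.** This argument follows [4]. The function
$$L_m=\frac1m\sum_{d\mid m}\mu(d)p_d^{m/d}$$
is the Frobenius characteristic of a representation induced from a cyclic group [6, Exercise 7.88], so it is integral. Hence $\Phi=-L_m[1-p_1]$ is integral. It equals $p_1$ plus terms of degree at least two.

With $f=1-g$, equation (1) reads
$$f=p_1-(\Phi-p_1)[f].$$
This determines each component of $f$ from those of lower degree. Therefore $g$ exists, is unique, and is integral. All integer powers of $g$ are then integral too.

The same recursion shows that $g$ involves only those $p_i$ for which $i$ divides a power of $m$. This is the first assertion of Theorem 2.

**Change of parameter.** For $\kappa>0$ we have $g^\kappa=1-\kappa F_{-\kappa}$. The binomial theorem (or the logarithmic series, if $\alpha=0$) gives
$$F_\alpha=\sum_{i\ge1}\frac{(\alpha+\kappa)(\alpha+2\kappa)\cdots(\alpha+(i-1)\kappa)}{i!}\,F_{-\kappa}^{\,i}. \tag{4}$$
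In particular, each $\chi_\alpha(\lambda)$ is a polynomial in $\alpha$.

Since $\sum_{d\mid m}\mu(d)=0$, equation (1) is equivalent to
$$F_{-m}=p_1+\delta,\qquad\text{where}\quad \delta=-\sum_{d\mid m,\ d>1}\frac{\mu(d)}d\,p_d[F_{-m/d}]. \tag{5}$$
The lowest term of $\delta$ is $p_q/q$. So (4) with $\kappa=m$ gives
$$[F_\alpha]_n=\frac{p_1^n}{n!}\prod_{r=1}^{n-1}(\alpha+rm)+\begin{cases}0,&1\le n<q,\\ p_q/q,&n=q.\end{cases} \tag{6}$$

**Proof of (3).** Let $n_1\mid n_2\mid\dots\mid n_h$ be the distinct parts of $\lambda$. Let a bar denote the specialization that sets $p_i=0$ for all $i\notin\{n_1,\dots,n_h\}$. Put $\gamma_e=\overline{p_e[g]}$ for $e\ge1$. Then $\gamma_e=1$ for $e>n_h$, and (1) gives
$$\sum_{d\mid m}\mu(d)\gamma_{ed}^{m/d}=-m\,\overline{p_e}. \tag{7}$$
By descending induction on $e$, these conditions determine the $\gamma_e$ among series with constant term $1$.

Define
$$v_{h+1}=1,\qquad v_i=\bigl(v_{i+1}^{n_i}-mp_{n_i}\bigr)^{1/n_i}\quad(1\le i\le h).$$
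Let $\iota(e)$ be the least $i$ with $e\mid n_i$, or $h+1$ if there is none. The indices $i$ with $e\mid n_i$ are exactly $\iota(e),\dots,h$. Telescoping therefore gives
$$
\begin{aligned}
\sum_{d\mid m}\mu(d)\,v_{\iota(ed)}^{\,e}
&=\sum_{d\mid m}\mu(d)\Bigl(1+\sum_{i:\ ed\mid n_i}(v_i^e-v_{i+1}^e)\Bigr)\\
&=\sum_{i:\ e\mid n_i}(v_i^e-v_{i+1}^e)\sum_{d\mid\gcd(m,\,n_i/e)}\mu(d).
\end{aligned}
$$
Every prime factor of $n_i$ divides $m$, so the inner sum vanishes unless $n_i=e$. The whole expression thus equals $-m\overline{p_e}$. Hence $\gamma_e=v_{\iota(e)}^{e/m}$ is the solution of (7), and $\overline g=v_1^{1/m}$.

We now iterate the binomial theorem, as in [3]. For every $\tau$,
$$v_i^{-\tau/m}=\sum_{j\ge0}\Bigl(\prod_{r=0}^{j-1}(\tau+rmn_i)\Bigr)\frac{p_{n_i}^j}{n_i^j\,j!}\;v_{i+1}^{-(\tau+jmn_i)/m}.$$
Apply this for $i=1,\dots,h$, starting with $\tau=\alpha$, and extract the coefficient of $p_\lambda$. The denominators multiply to $z_\lambda$. If we read the parts from smallest to largest, each part contributes $\alpha$ plus $m$ times the sum of the parts already read. The first factor is $\alpha$. Dividing by it gives (3) for $\alpha\neq0$, and the case $\alpha=0$ follows by polynomiality. ∎

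The divisibility hypothesis cannot be dropped. Take $m=6$ and keep only the variables $p_2,p_3$. Then (7) gives
$$\overline g^{\,6}=(1-6p_2)^{1/2}+(1-6p_3)^{1/3}-1.$$
Expanding gives $\chi_\alpha(3,3,2,2)=(\alpha+6)(\alpha^2+48\alpha+504)$, and the quadratic factor is irreducible over $\mathbb Q$.

## 3. Domination and a reduction of Theorem 1

Write $A\le B$ if $B-A$ is Schur positive. Write $A\preceq B$, read "$B$ dominates $A$", if both $B+A$ and $B-A$ are Schur positive. We use the standard facts that products and plethysms of Schur functions are Schur positive [6, Chapter 7 and its Appendix 2].

**Lemma 4.**

(a) *If $A\preceq B$ and $A'\preceq B'$, then $A+A'\preceq B+B'$ and $AA'\preceq BB'$. Also $cA\preceq|c|B$ for real $c$.*

(b) *If $\lambda\vdash n$, then $p_\lambda\preceq p_1^n$ and $s_\lambda\le p_1^n$.*

(c) *If $A\ge0$ is homogeneous of degree $j$, then $p_d[A]\preceq p_1^{(d-1)j}A$.*

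*Proof.* In (a), only the product needs proof. It follows from
$$2(BB'\pm AA')=(B+A)(B'\pm A')+(B-A)(B'\mp A').$$

For (b), the Schur coefficients of $p_\lambda$ are values of irreducible characters, and those of $p_1^n$ are their degrees. The degree of a character is at least $1$, and is at least the absolute value of each of its values.

Both sides of (c) are linear in $A$, so we may take $A=s_\lambda$. By (b), $p_1^d\pm p_d$ is Schur positive, and hence so is its plethysm with $s_\lambda$. Thus
$$p_d[s_\lambda]\preceq s_\lambda^d\le p_1^{(d-1)j}s_\lambda.\qquad∎$$

Part (c) does not require $A$ to be integral. This matters because the series to which we apply it need not be integral.

**Necessity in Theorem 1.** Suppose $F_\alpha\ge0$. Then the coefficient of $p_1^2$ is nonnegative, so $\alpha\ge-m$ by (6). Again by (6), the coefficient of $s_{(q-1,1)}$ is
$$\frac{q-1}{q!}\prod_{r=1}^{q-1}(\alpha+rm)-\frac1q .$$
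This is strictly increasing for $\alpha\ge-m$, and by (2) it vanishes at $\alpha=\varepsilon-m$. Hence $\alpha\ge\varepsilon-m$.

**Reduction of sufficiency.** From now on put
$$k=m-\varepsilon,\qquad w=F_{-k},\qquad w_n=[w]_n .$$
It is enough to prove that $w\ge0$. Indeed, $w_1=p_1$, so (4) with $\kappa=k$ then gives
$$[F_\alpha]_n\ \ge\ \frac{p_1^n}{n!}\prod_{r=1}^{n-1}(\alpha+rk)\ \ge\ 0\qquad(\alpha\ge-k).$$
This implies both remaining assertions of Theorem 1.

Apply (4) with $\alpha=-m$ and $\kappa=k$, and use (5). We obtain the recursion
$$w=p_1+\delta+\sum_{N\ge2}\frac{c_N}{N}\,w^N, \tag{8}$$
where
$$c_N=\varepsilon\,\rho_1\rho_2\cdots\rho_{N-2},\qquad \rho_r=\frac{(r+1)k-m}{r+1}=\frac{rm}{r+1}-\varepsilon .$$
The numbers $\rho_r$ are nonnegative and increase with $r$.

If $m=2$, then $w=Z_R$. This is the characteristic of a sequence of permutation representations, so $w\ge0$. The next two sections treat $m\ge3$.

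## 4. Even $m\ge4$

Here $\varepsilon=1$ and $k=m-1$. For each divisor $d>1$ of $m$, formula (4) gives
$$F_{-m/d}=\sum_{i\ge1}\frac{\beta_{d,i}}{i}\,w^i,\qquad \beta_{d,i}=\prod_{r=1}^{i-1}\Bigl(k-\frac m{dr}\Bigr).$$
Since $m/d\le k$, we have $0\le\beta_{d,i}\le k^{i-1}$. Substituting into (5) and (8) gives $w=p_1+\sum_{N\ge2}T_N$, where
$$T_N=\frac1N\Bigl(c_Nw^N-\sum_{\substack{d\mid\gcd(m,N)\\ d>1}}\mu(d)\,\beta_{d,N/d}\;p_d[w]^{N/d}\Bigr).$$
In particular, $T_2=\frac12(w^2+p_2[w])$. Put
$$B_N=\sum_{\substack{d\mid\gcd(m,N)\\ d>1}}|\mu(d)|\,\beta_{d,N/d}.$$

**Lemma 5.** *We have $c_3\ge B_3+1$, and $c_N\ge B_N$ for all $N\ge4$.*

*Proof.* We have $c_3=m/2-1$. Also $B_3=0$ unless $3\mid m$, in which case $B_3=1$ and $m\ge6$. This proves the first claim.

Suppose $m\ge6$. Then $\rho_1\ge2$ and $\rho_2\ge m/2$. So every $\rho_r$ is at least $2$, and the product of any two consecutive ones is at least $m$. Therefore
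$$B_N\le\sum_{i=1}^{\lfloor N/2\rfloor}k^{i-1}\le(k+1)^{\lfloor N/2\rfloor-1}=m^{\lfloor N/2\rfloor-1}\le c_N .$$

Suppose $m=4$. Then $B_N=0$ for odd $N$, and $B_{2i}=\beta_{2,i}$. We have $B_4=1<5/3=c_4$. For $i\ge2$,
$$B_{2i+2}\le3B_{2i},\qquad c_{2i+2}\ge\rho_3^2\,c_{2i}=4c_{2i}.$$
Induction on $i$ finishes the proof. ∎

By (6), $w_1=p_1$ and $w_2=\frac12(p_1^2+p_2)=s_{(2)}$. So $w\ge0$ follows from the next, stronger statement.

**Proposition 6.** *For every $n\ge3$ we have $w_n\ge p_1w_{n-1}$.*

*Proof.* Fix $n\ge3$, and assume the claim for all smaller indices. Then $w_1,\dots,w_{n-1}\ge0$, and
$$w_J\ge p_1^{J-j}w_j\qquad(2\le j\le J<n). \tag{9}$$
Throughout this proof we discard all terms of degree greater than $n$. For $d\ge2$, the series $w^d$ and $p_d[w]$ then involve only $w_1,\dots,w_{n-1}$. In particular, $w^d\ge0$.

We first show that
$$p_d[w]\preceq w^d\qquad(d\ge2). \tag{10}$$
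Only the degrees $dj\le n$ need checking. For $j=1$, the assertion is $p_d\preceq p_1^d$. For $j\ge2$, put $J=dj-d+1$, so that $j\le J<n$. Lemma 4(c) and (9) give
$$p_d[w_j]\ \preceq\ p_1^{(d-1)j}w_j\ \le\ p_1^{d-1}w_J\ \le\ [w^d]_{dj}.$$
This proves (10).

By Lemma 4(a), it follows that $p_d[w]^{N/d}\preceq w^N$ for every divisor $d>1$ of $N$. Lemma 5 now gives $T_3\ge w^3/3$, and $T_N\ge0$ for $N\ge4$. Also $\frac12[w^2]_n\ge p_1w_{n-1}$, because $n\ge3$. Hence
$$w_n\ \ge\ p_1w_{n-1}+\tfrac13[w^3]_n+\tfrac12\bigl[p_2[w]\bigr]_n . \tag{11}$$

If $n$ is odd, the last term is zero and we are done. If $n=2j\ge4$, then Lemma 4(c) and (9) give
$$p_2[w_j]\ \preceq\ p_1^jw_j\ \le\ p_1^2w_{n-2}\ \le\ \tfrac13[w^3]_n .$$
So the last two terms of (11) have a Schur positive sum. ∎

## 5. Odd $m$

For a homogeneous $A=\sum a_\lambda p_\lambda$ of degree $n$, put $\|A\|=\sum|a_\lambda|$. This norm is submultiplicative and is preserved by $A\mapsto p_d[A]$. By Lemma 4,
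$$A\preceq\|A\|\,p_1^n. \tag{12}$$
Put $D_n=n\,\|[\delta]_n\|$. Since $m$ is odd, $D_1=D_2=0$.

**Lemma 7.** *For every $n>q$ we have $D_n\le c_n$.*

*Proof.* Put $M=m+1$ and
$$E_n=\sum_{\substack{d\mid\gcd(m,n)\\ d>1}}M^{n/d-1}.$$

*Step 1: $D_n\le E_n$ for all $n$.* Define a power series $\sigma(t)$ and numbers $y_n\ge0$ by
$$\sigma=t+\sum_{n\ge3}\frac{D_n}{n}t^n,\qquad \sum_{n\ge1}\frac{y_n}{n}t^n=\sum_{i\ge1}\frac{m^{i-1}}{i}\sigma^i=-\frac1m\log(1-m\sigma).$$
By (4) with $\kappa=m$, each $F_{-m/d}$ is a power series in $p_1+\delta$ whose $i$th coefficient lies in $[0,m^{i-1}/i]$. Hence $\|[F_{-m/d}]_j\|\le y_j/j$. By (5),
$$D_n\le\sum_{\substack{d\mid\gcd(m,n)\\ d>1}}y_{n/d}. \tag{13}$$
So it suffices to prove that $y_n\le M^{n-1}$.

We have $y_1=1$. Differentiating the logarithm gives, for $n\ge2$,
$$y_n=my_{n-1}+D_n+\sum_{j=3}^{n-1}\frac mj\,D_j\,y_{n-j}.$$
Assume that $y_j\le M^{j-1}$ for all $j<n$. Then (13) gives $D_j\le E_j$ for all $j\le n$, and so
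$$y_n\le M^{n-2}\Bigl(m+\sum_{j\ge3}E_jM^{2-j}\Bigr).$$
An integer $r\ge2$ has at most $r-1$ representations $r=(d-1)i$ with $d\ge3$ and $i\ge1$. Thus
$$\sum_{j\ge3}E_jM^{2-j}\le\sum_{d\ge3}\sum_{i\ge1}M^{1-(d-1)i}\le\sum_{r\ge2}(r-1)M^{1-r}=\frac M{(M-1)^2}<1.$$
Hence $y_n\le M^{n-1}$, which completes the induction.

*Step 2: a lower bound for $c_q$.* By (2),
$$(q-1)c_q=\prod_{r=1}^{q-2}\frac{rm-(r+1)\varepsilon}{rm+\varepsilon}.$$
Each factor is at least $1-3\varepsilon/m>0$. Since $\varepsilon\le m^{2-q}$ and $m\ge3$, Bernoulli's inequality shows that the product is at least $1-(q-2)3^{2-q}\ge2/3$. Consequently
$$c_n\ge\frac{2}{3(q-1)}\,\rho_{q-1}\rho_q\cdots\rho_{n-2}\qquad(n>q). \tag{14}$$

*Step 3: the case $m\ge5$.* Put $\rho=3m/5$, so that $\rho\ge3$ and $\rho^2\ge m+2$. For $r\ge2$ we have $\rho_r\ge 2m/3-1/m\ge\rho$. Put $j=\lfloor n/q\rfloor$. Then
$$c_n\ge\frac{2\rho^{\,n-q}}{3(q-1)},\qquad E_n\le\sum_{i=1}^jM^{i-1}\le(m+2)^{j-1}.$$
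There are three cases.

- If $n=q+1$, then every prime factor of $n$ is less than $q$, so $E_n=0$.
- If $n\ge q+2$ and $j=1$, then $c_n\ge2\rho^2/(3m)=6m/25>1\ge E_n$.
- If $j\ge2$, then $n-q\ge q(j-1)\ge(q-2)+2(j-1)$. Hence
$$c_n\ge\frac{2\cdot3^{q-3}}{q-1}\,(m+2)^{j-1}\ge E_n.$$

In each case, Step 1 gives $D_n\le c_n$.

*Step 4: the case $m=3$.* Here $\delta=p_3[F_{-1}]/3$, so $D_n=0$ unless $3\mid n$. Since $\varepsilon\le1/3$, we have
$$\rho_2\ge\tfrac53,\qquad \rho_3\ge\tfrac{23}{12},\qquad \rho_r\ge2\quad(r\ge4).$$
By (14), $c_6\ge\frac13\cdot\frac53\cdot\frac{23}{12}\cdot2>2$. By (6), $[F_{-1}]_2=p_1^2$, so $D_6=2<c_6$. Finally, for $j\ge3$,
$$c_{3j}\ge2\cdot8^{j-2}\ge4^{j-1}=E_{3j}\ge D_{3j}.\qquad∎$$

**End of the proof of Theorem 1.** We show by induction that $w_n\ge0$. For $n<q$, formula (6) shows that $w_n$ is a positive multiple of $p_1^n$. By (2) and (6),
$$w_q=\frac1{q-1}\cdot\frac{p_1^q+(q-1)p_q}{q}.$$
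The second factor is the characteristic of the permutation representation of $\mathfrak S_q$ on the cosets of a cyclic subgroup of order $q$. So $w_q\ge0$.

Now let $n>q$, and assume that $w_1,\dots,w_{n-1}\ge0$. Then $[w^N]_n\ge0$ for all $N\ge2$, and $[w^n]_n=p_1^n$. By (8), (12) and Lemma 7,
$$w_n\ \ge\ [\delta]_n+\frac{c_n}{n}\,p_1^n\ \ge\ \frac{c_n-D_n}{n}\,p_1^n\ \ge\ 0 .$$
Together with Sections 3 and 4, this proves Theorem 1. ∎

## 6. Characters

**Proof of Corollary 3.** (a) The series $|\alpha|F_\alpha=\pm(g^{-\alpha}-1)$ is integral by Section 2. So its components are characteristics of representations exactly when it is Schur positive. Since $0<\varepsilon\le1$, an integer $\alpha$ satisfies $\alpha\ge\varepsilon-m$ exactly when $\alpha>-m$. Now apply Theorem 1.

(b) If $b$ is prime and $m$ is a power of $b$, then $\xi=|\alpha|\chi_\alpha$ by Theorem 2, and (a) applies.

It remains to show that these conditions on $b$ and $m$ are necessary. Suppose $\xi$ is a character for every $n$, and let $p$ be a prime factor of $m$. Every character of $\mathfrak S_p$ takes values congruent modulo $p$ at the identity and at a $p$-cycle. Since $\xi(1^p)\equiv\pm\alpha^p\not\equiv0\pmod p$, the value of $\xi$ at a $p$-cycle is nonzero. Thus $p$ is a power of $b$, so $p=b$. This holds for every prime factor of $m$. ∎

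In particular, for each prime $q$ there are representations $V_n$ of $\mathfrak S_n$ such that, for all $t\ge1$,
$$\sum_{\substack{\lambda\vdash n\\ \lambda\ q\text{-ary}}}\frac1{z_\lambda}\prod_{j=2}^{\ell}\bigl(q(\lambda_j+\dots+\lambda_\ell)-1\bigr)^t=\dim\bigl(V_n^{\otimes t}\bigr)^{\mathfrak S_n}.$$
For $q=t=2$ this is the number of tanglegrams. For odd $q$, Theorem 1 shows that $V_n$ contains every irreducible representation of $\mathfrak S_n$.

Our proof does not construct $V_n$ explicitly. For odd $q$, no construction by a species, such as a family of trees, can exist. The character of $V_q$ is $1$ on $q$-cycles and $0$ on involutions. In a permutation representation, the unique fixed point of a $q$-cycle would also be fixed by an involution conjugating that cycle to its inverse, which is a contradiction.

## 7. Product formulas for unrooted tanglegrams

We return to $m=2$. For $\lambda\vdash n\ge2$, let $u_\lambda$ be the number of leaf-labeled unrooted trees, with all vertex degrees equal to $1$ or $3$, that are fixed by a permutation of type $\lambda$. Let $\lambda^2$ denote the cycle type of the square of that permutation. Put
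$$\Pi_a(\lambda)=\prod_{j=2}^{\ell}\bigl(2(\lambda_j+\dots+\lambda_\ell)-a\bigr).$$

**Theorem 8.** *For $\lambda\vdash n\ge2$,*
$$u_\lambda=\begin{cases}2\Pi_2(\lambda)-\Pi_3(\lambda)&\text{if every part is a power of }2,\\ \Pi_3(\lambda)&\text{if every part is }3\text{ times a power of }2,\\ 0&\text{otherwise.}\end{cases}$$
*The numbers of unrooted tanglegrams and of unordered unrooted tanglegrams with $n$ leaves are, respectively,*
$$\sum_{\lambda\vdash n}\frac{u_\lambda^2}{z_\lambda}\qquad\text{and}\qquad\frac12\sum_{\lambda\vdash n}\frac{u_\lambda^2+u_{\lambda^2}}{z_\lambda}.$$

*Proof.* Write $Z=Z_R$ and $Z_U=\sum u_\lambda p_\lambda/z_\lambda$. Gessel [3, Section 5] proved that
$$Z_U=h_3[Z]+p_1Z+Z-Z^2-p_1,$$
where $h_3[Z]=\frac16Z^3+\frac12Z\,p_2[Z]+\frac13p_3[Z]$. Equation (1) says that $p_2[Z]=2Z-Z^2-2p_1$. Substituting this gives
$$Z_U=Z-p_1+\tfrac13\bigl(p_3[Z]-Z^3\bigr),$$
a form also used in the program in [5]. Since $F_{-3}=Z-Z^2+Z^3/3$, we obtain
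$$Z_U=p_1-F_{-3}+p_2[Z]+\tfrac13p_3[Z]. \tag{15}$$

Now take coefficients of $p_\lambda/z_\lambda$ in (15), using Theorem 2.

- In $F_{-3}$, the coefficient is $\Pi_3(\lambda)$ if $\lambda$ is binary, and zero otherwise.
- In $p_d[Z]$, the coefficient is zero unless $\lambda=d\nu$ with $\nu$ binary. In that case $z_\lambda=d^\ell z_\nu$, so it equals $d^\ell\,\Pi_1(\nu)=d\,\Pi_d(\lambda)$.

If a binary $\lambda\vdash n\ge2$ is not of the form $2\nu$, then $\ell\ge2$ and $\lambda_\ell=1$, so $\Pi_2(\lambda)=0$. This proves the formula for $u_\lambda$.

The two counts follow from Burnside's lemma, applied as in [3] to $\mathfrak S_n$ and to $\mathfrak S_n\times\mathfrak S_2$ acting on ordered pairs of trees. ∎

For $n=6$, the nonzero values are as follows.

| $\lambda$ | $1^6$ | $2\,1^4$ | $2^21^2$ | $2^3$ | $4\,1^2$ | $4\,2$ | $3^2$ | $6$ |
|---|---|---|---|---|---|---|---|---|
| $u_\lambda$ | 105 | 15 | 5 | 19 | 1 | 3 | 3 | 1 |
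| $z_\lambda$ | 720 | 48 | 16 | 48 | 8 | 8 | 18 | 6 |

The two sums equal $31$ and $22$, in agreement with the tables in [3].
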